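\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Mp{\mathrm{Mp}}
\newcommand\OO{\mathrm{O}}
\newcommand\SL{\mathrm{SL}}
\newcommand\ONB{\mathrm{ONB}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}

\title[Relative Character Identities by Unfolding]{Relative Character Identities\\ for Hyperboloids by Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{\bf Introduction}

This note gives a short proof of the main local theorem of Gan and Wan \cite[Theorem 9.1]{GW}. We first recall the setting of that theorem.
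\vskip 5pt

Let $(V,Q)$ be a nondegenerate quadratic space of dimension $m \geq 3$ over a local field $F$ of characteristic not $2$, and let $x_1 \in V$ satisfy $Q(x_1)=1$. The hyperboloid
\[ X = \{ x \in V : Q(x) = 1 \} \cong \OO(x_1^{\perp}) \backslash \OO(V) \]
is a spherical variety of rank one. Put $G = \SL_2(F)$ if $m$ is even, and $G = \Mp_2(F)$ if $m$ is odd. In the program of Sakellaridis and Venkatesh \cite{SV}, harmonic analysis on $X$ is governed by that on the Whittaker variety $(N,\psi) \backslash G$. Locally, this calls for three things:
\begin{itemize}
\item[(a)] a transfer of test functions between the two varieties, such as the one constructed by Sakellaridis \cite{S2};
\item[(b)] a lifting $\sigma \mapsto \pi$ of representations, which turns a Whittaker functional $\ell_\sigma$ into an $\OO(x_1^{\perp})$-invariant functional $\ell_\pi$;
\item[(c)] an identity $\B_{\sigma}(f) = \B_{\pi}(\phi)$ between the resulting relative characters, whenever $f$ and $\phi$ correspond under (a).
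\end{itemize}
Gan and Wan obtain (a) and (b) from the Weil representation of $G \times \OO(V)$ on the Schwartz--Bruhat space $S(V)$. Their theorem is that (c) then holds for tempered $\sigma$.
\vskip 5pt

Their proof is spectral. They restrict the Plancherel decomposition of the Weil representation \cite{S1} to a Borel subgroup of $G$ and, using an isometry of Kirillov type, extract the decomposition of $L^2(X)$. Comparison with the Whittaker--Plancherel theorem gives (c) after integration over $\sigma$. The Bernstein center then separates almost every $\sigma$, and continuity in $\sigma$ accounts for the rest.
\vskip 5pt

We shall instead fix $\sigma$ and unfold one absolutely convergent integral along $N$. If $W_v$ is the Whittaker function of $v \in \sigma$ and $\Phi, \Phi' \in S(V)$, then Fourier inversion on $F$ gives
\begin{equation} \label{E:intro}
\int_G \langle g\Phi, \Phi' \rangle \, \overline{W_v(g)} \, dg
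= \int_X \left( \int_{N \backslash G} (g\Phi)(x) \, \overline{W_v(g)} \, dg \right) \overline{\Phi'(x)} \, dx.
\end{equation}
The left side is an inner product in $\pi$, and so the expression in parentheses is the realization of a vector of $\pi$ as a function on $X$. Evaluating it at $x_1$ gives (c). This argument has the following features:
\begin{itemize}
\item it uses no Plancherel theorem, Bernstein center, continuity in $\sigma$, or multiplicity one theorem;
\item it treats both parities of $m$ together, and it covers archimedean fields, for which \cite{GW} leaves the analytic details to other references;
\item it yields the spectral decomposition of $L^2(X)$ as a corollary, where \cite{GW} needs it as an input.
\end{itemize}
\vskip 5pt

The ingredients have a history. The inversion formula in Lemma \ref{L:weil}(ii) goes back to Weil \cite{We}. Gan and Wang \cite[\S\S 3--4]{GWa} prove a more general nonarchimedean version, and combine it with \cite{S1} to obtain spectral decompositions, that of $L^2(X)$ among them. Unfolding matrix coefficients of the Weil representation is also the method of the local period computations of Qiu \cite{Q} and Furusawa--Morimoto \cite{FM}. Earlier identities between Bessel distributions under the theta correspondence are due to Mao--Rallis \cite{MR} and Baruch--Lapid--Mao \cite{BLM}. Finally, our formula for $\ell_\pi$ appears in \cite[Corollary 9.3]{GW}, where it is deduced from (c). What we add is the observation that this formula can be proved first, by \eqref{E:intro}, and that (c) follows from it at once.
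\vskip 5pt

In \S \ref{S:theta} we fix notation and prove the required estimates, and in \S \ref{S:RC} we define the relative characters. The theorem is stated and proved in \S \ref{S:main}. The reader may take $F$ to be nonarchimedean in these three sections; \S \ref{S:arch} supplies the two further points needed over $\R$ and $\C$. References to \cite{GW} follow the numbering of the arXiv version.

\section{\bf Theta Correspondence} \label{S:theta}

\subsection{\bf Conventions.}
Fix a nontrivial unitary character $\psi$ of $F$. Give $F$ its self-dual measure and its normalized absolute value. Write
\[ n(b) = \begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix}, \qquad t(a) = \begin{pmatrix} a & 0 \\ 0 & a^{-1} \end{pmatrix}. \]
The group $N = \{ n(b) \} \cong F$ lifts canonically to $G$, and we view $\psi$ as a character of $N$. In the metaplectic case, $t(a)$ denotes either lift. Let $K$ and $\overline{B}$ be the preimages in $G$ of the standard maximal compact subgroup and of the lower triangular subgroup. Fix a Haar measure $dg$ on $G$. For suitable $dk$, we have $dg = |a|^{-2} \, db \, d^{\times}a \, dk$ in the coordinates $g = n(b)t(a)k$. The quotient measure on $N \backslash G$ is also written $dg$.
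\vskip 5pt

Let $\|g\|$ be the largest absolute value of an entry of the image of $g$ in $\SL_2(F)$. Translation by $K$ on either side changes $\|g\|$ by a bounded factor, and
\begin{equation} \label{E:norm}
\| n(b) t(a) \| \geq |a|^{-1} \max(1, |b|).
\end{equation}
Inner products are linear in the first variable. The constant implied by $\ll$ may depend on the vectors involved. For archimedean $F$, it is understood to be bounded by a product of continuous seminorms of those vectors.

\subsection{\bf The Weil representation.}
Give $V$ its self-dual measure. The Weil representation of $G \times \OO(V)$ on $S(V)$ is unitary for the $L^2$ inner product, and satisfies
\begin{equation} \label{E:weil}
(h\Phi)(y) = \Phi(h^{-1}y), \quad (n(b)\Phi)(y) = \psi(bQ(y)) \Phi(y), \quad |(t(a)\Phi)(y)| = |a|^{m/2} |\Phi(ay)|
\end{equation}
for $h \in \OO(V)$. Dividing the measure on $V$ by that on $F$ gives an invariant measure on each fiber $Q^{-1}(c)$ with $c \neq 0$. On $X$ we denote it by $dx$; it has polynomial growth. Let $S(X)$ be the space of restrictions to $X$ of elements of $S(V)$.

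\begin{lem} \label{L:weil}
For $\Phi, \Phi' \in S(V)$, one has:
\begin{itemize}
\item[(i)] $|\langle g\Phi, \Phi' \rangle| \ll \|g\|^{-m/2}$;
\item[(ii)] $\displaystyle \int_N \langle n\Phi, \Phi' \rangle \, \overline{\psi(n)} \, dn = \int_X \Phi(x) \, \overline{\Phi'(x)} \, dx$.
\end{itemize}
\end{lem}

\begin{proof}
By the Cartan decomposition, it suffices to prove (i) for $g = t(a)$ with $|a| \leq 1$. There \eqref{E:weil} gives the bound $|a|^{m/2} \|\Phi\|_{L^\infty} \|\Phi'\|_{L^1}$.

For (ii), let $M(c)$ be the integral of $\Phi \overline{\Phi'}$ over $Q^{-1}(c)$. Then $M \in L^1(F)$ and
\[ \langle n(b)\Phi, \Phi' \rangle = \int_F M(c) \, \psi(bc) \, dc. \]
This function of $b$ is integrable by (i), since $m/2 > 1$. By homogeneity, $M(s^2) = |s|^{m-2} \int_X (\Phi \overline{\Phi'})(sx) \, dx$, so $M$ is continuous at $1$. Now apply Fourier inversion at $c = 1$.
\end{proof}

\subsection{\bf Whittaker functions.}
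Let $\sigma$ be the space of smooth vectors in an irreducible tempered representation of $G$, genuine if $m$ is odd. We use two standard facts. First, $\sigma$ is admissible. Second, its matrix coefficients are bounded by multiples of the Harish-Chandra function $\Xi(g) \ll_{\epsilon} \|g\|^{-1+\epsilon}$; see \cite{CHH}, and \cite{Su} for archimedean smooth vectors. In particular,
\begin{equation} \label{E:temp}
|\langle gv, u \rangle| \ll \|g\|^{-3/4} \qquad (v, u \in \sigma).
\end{equation}
Let $\ell_\sigma \in \Hom_N(\sigma, \psi)$, continuous if $F$ is archimedean, and put $W_v(g) = \ell_\sigma(gv)$. The next lemma is a weak form of the usual estimate for Whittaker functions.

\begin{lem} \label{L:whit}
For $v \in \sigma$, one has $\sup_{k \in K} |W_v(t(a)k)| \ll \min(|a|^{3/4}, |a|^{-m})$.
\end{lem}

\begin{proof}
We treat nonarchimedean $F$ here, and archimedean $F$ in \S \ref{SS:archwhit}. The orbit $Kv$ is finite, so we may take $k = 1$. Write $t = t(a)$. For small $b$ we have $W_v(t) = W_v(t \, n(b)) = \psi(a^2 b) W_v(t)$, so $W_v(t) = 0$ for large $|a|$.

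It remains to treat $|a| \leq 1$. Let $J = (J \cap N)(J \cap \overline{B})$ be a principal congruence subgroup, lifted to $G$, which fixes $v$ and is so small that $\psi$ is trivial on $J \cap N$. Let $e_J$ denote averaging over $J$. Since $t^{-1} (J \cap \overline{B}) t \subset J$, the vector $tv$ is fixed by $J \cap \overline{B}$. Hence $\ell_\sigma(tv) = \ell_\sigma(e_J tv)$. By admissibility, $\ell_\sigma \circ e_J = \langle -, u \rangle$ for some $u \in \sigma$, and \eqref{E:temp} applies.
\end{proof}

Since $m/2 - 2 + 3/4 > 0$, the lemma shows that
\[ I(v) := \int_{F^\times} \sup_{k \in K} |W_v(t(a)k)| \cdot |a|^{m/2-2} \, d^\times a < \infty. \]
Using \eqref{E:norm} and \eqref{E:weil} respectively, we obtain
\begin{align}
\int_G \|g\|^{-m/2} \, |W_v(g)| \, dg &\ll I(v) \int_F \max(1,|b|)^{-m/2} \, db < \infty, \label{E:conv1} \\
\int_{N \backslash G} \|g\Phi\|_{L^\infty} \, |W_v(g)| \, dg &\ll I(v) \sup_{k \in K} \|k\Phi\|_{L^\infty} < \infty. \label{E:conv2}
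\end{align}

\subsection{\bf The theta lift.} \label{SS:lift}
The doubling integral
\[ Z(\Phi, \Phi', v, v') = \int_G \langle g\Phi, \Phi' \rangle \, \overline{\langle gv, v' \rangle} \, dg \]
converges absolutely, by Lemma \ref{L:weil}(i) and \eqref{E:temp}, because $\|g\|^{-s}$ is integrable on $G$ for $s > 2$. It defines Li's Hermitian form \cite{Li} on $S(V) \otimes \overline{\sigma}$, which is positive semidefinite \cite[\S 3]{S1}. (Here is the reason; compare \cite{MS}. If $\sigma$ is replaced by the left regular representation and $f_i \in C_c(G)$, the value of the form on $\sum_i \Phi_i \otimes f_i$ is $\| \sum_i \int_G \overline{f_i(g)} \, g^{-1}\Phi_i \, dg \|^2$. Positivity passes to tempered $\sigma$, since by Lemma \ref{L:weil}(i) the functions $\langle g\Phi_i, \Phi_j \rangle$ lie in the Harish-Chandra--Schwartz space, and hence in the reduced $C^*$-algebra of $G$.)
\vskip 5pt

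Divide $S(V) \otimes \overline{\sigma}$ by the radical of this form and complete. We get a unitary representation $\pi$ of $\OO(V)$, and a $G$-invariant, $\OO(V)$-equivariant map $A : S(V) \otimes \overline{\sigma} \to \pi$ with dense image, such that
\begin{equation} \label{E:doubling}
\langle A(\Phi, v), A(\Phi', v') \rangle_\pi = Z(\Phi, \Phi', v, v').
\end{equation}
In \cite[\S 5]{GW}, the unitary structure on a nonzero small theta lift $\theta_\psi(\sigma)$ is defined by \eqref{E:doubling}. Thus $\pi$ is that representation, with the same inner product. Our proof does not need $\pi$ to be irreducible, or even nonzero.

\section{\bf Relative Characters} \label{S:RC}

The definitions in this section are those of \cite[\S\S 6--8]{GW}. Choose an orthonormal basis $\ONB(\sigma)$ each of whose members lies in a $K$-isotypic component. All sums over $v$ below run over this basis. Their summands involve a $G$-invariant pairing of $\Phi \in S(V)$ with $v$, so they are finite sums when $\Phi$ is $K$-finite. This is always the case for nonarchimedean $F$; for the general case see \S \ref{SS:archsum}.

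\subsection{\bf Transfer of test functions.}
For $\Phi \in S(V)$, put $p(\Phi)(g) = (g\Phi)(x_1)$. This function transforms on the left by $(N,\psi)$. Let $\mathcal{S}(N, \psi \backslash G)$ be the image of $p$.

\begin{defn}
The functions $f \in \mathcal{S}(N, \psi \backslash G)$ and $\phi \in S(X)$ \emph{correspond} if $f = p(\Phi)$ and $\phi = \Phi|_X$ for some $\Phi \in S(V)$.
\end{defn}

\subsection{\bf The Whittaker variety.}
For $f \in \mathcal{S}(N, \psi \backslash G)$, the integral $\langle f, W_v \rangle = \int_{N \backslash G} f \, \overline{W_v} \, dg$ converges by \eqref{E:conv2}. The relative character of $\sigma$ is
\begin{equation} \label{E:Bsigma}
\B_\sigma(f) = \sum_v \ell_\sigma(v) \, \langle f, W_v \rangle.
\end{equation}

\subsection{\bf The hyperboloid.}
The map $A$ is dual to the map $\theta_\sigma(\Phi) = \sum_v v \otimes A(\Phi, v)$ from $S(V)$ to $\sigma \boxtimes \pi$. Applying $\ell_\sigma$ to the first factor, we set
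\begin{equation} \label{E:alpha}
\alpha_\pi(\Phi) = \sum_v \ell_\sigma(v) \, A(\Phi, v) \in \pi.
\end{equation}
This vector depends only on $\phi = \Phi|_X$, as Proposition \ref{P:key} will show, and we also write it as $\alpha_\pi(\phi)$. The map $\alpha_\pi$ is $\OO(V)$-equivariant. By Frobenius reciprocity, it has an adjoint $\beta_\pi$ from the smooth vectors of $\pi$ to $C^\infty(X)$, characterized by
\begin{equation} \label{E:beta}
\langle w, \alpha_\pi(\phi) \rangle_\pi = \int_X \beta_\pi(w)(x) \, \overline{\phi(x)} \, dx \qquad (\phi \in S(X)).
\end{equation}
The $\OO(x_1^\perp)$-invariant functional attached to $\ell_\sigma$, and its relative character, are
\begin{equation} \label{E:Bpi}
\ell_\pi(w) = \beta_\pi(w)(x_1), \qquad \B_\pi(\phi) = \ell_\pi(\alpha_\pi(\phi)).
\end{equation}
In the notation of \cite[Theorem 9.1]{GW}, $\ell_\pi$ is $\ell_{\theta(\sigma)} = f_\sigma(\ell_\sigma)$. We check in Corollary \ref{C:planch} that it is also the functional furnished by the spectral decomposition of $L^2(X)$.

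\section{\bf The Relative Character Identity} \label{S:main}

\begin{thm} \label{T:main}
Let $F$ be a local field of characteristic not $2$, and let $\dim V \geq 3$. Assume that:
\begin{itemize}
\item $\sigma$ is an irreducible tempered representation of $G$, genuine if $\dim V$ is odd, with theta lift $\pi$ as in \S \ref{SS:lift};
\item $\ell_\sigma$ is any $\psi$-Whittaker functional on $\sigma$, and $\ell_\pi$ is attached to it by \eqref{E:Bpi};
\item $f \in \mathcal{S}(N, \psi \backslash G)$ and $\phi \in S(X)$ correspond.
\end{itemize}
Then
\[ \B_\sigma(f) = \B_\pi(\phi). \]
\end{thm}

The functional $\B_\pi$ factors through $S(X)_{\OO(x_1^\perp)}$, and $\B_\sigma$ factors through $\mathcal{S}(N, \psi \backslash G)_{N,\psi}$. The transfer map $t_\psi$ of \cite{GW} between these spaces sends the class of $\Phi|_X$ to that of $p(\Phi)$. So the theorem may also be written as $\B_\sigma \circ t_\psi = \B_\pi$.

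\subsection{\bf Unfolding.}
For $\Phi \in S(V)$, $v \in \sigma$ and $x \in X$, put
\[ \Lambda(\Phi, v)(x) = \int_{N \backslash G} (g\Phi)(x) \, \overline{W_v(g)} \, dg. \]
The integrand is left $N$-invariant because $Q(x) = 1$. By \eqref{E:conv2}, $\Lambda(\Phi, v)$ is a bounded continuous function on $X$.

\begin{prop} \label{P:key}
For $\Phi, \Phi' \in S(V)$ and $v \in \sigma$, one has
\[ \langle A(\Phi, v), \alpha_\pi(\Phi') \rangle_\pi = \int_X \Lambda(\Phi, v)(x) \, \overline{\Phi'(x)} \, dx. \]
In particular, $\alpha_\pi(\Phi')$ depends only on $\Phi'|_X$.
\end{prop}

\begin{proof}
We may assume that $\Phi'$ is $K$-finite (see \S \ref{SS:archsum} if $F$ is archimedean). Let $e = \int_K \chi(k) \, k \, dk$ be the projector onto the finitely many $K$-types that occur in the span of $K\Phi'$. Let $u = \sum \overline{\ell_\sigma(v')} \, v'$, summed over the members $v'$ of $\ONB(\sigma)$ lying in $e\sigma$. Then
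\[ \alpha_\pi(\Phi') = A(\Phi', u) \quad \text{and} \quad \langle gv, u \rangle = \ell_\sigma(egv) = \int_K \chi(k) \, W_v(kg) \, dk. \]
Therefore
\begin{align*}
\langle A(\Phi, v), \alpha_\pi(\Phi') \rangle_\pi
&= \int_G \int_K \langle g\Phi, \Phi' \rangle \, \overline{\chi(k) \, W_v(kg)} \, dk \, dg && \text{by \eqref{E:doubling}} \\
&= \int_G \langle g\Phi, \Phi' \rangle \, \overline{W_v(g)} \, dg && \text{by $g \mapsto k^{-1}g$ and $e\Phi' = \Phi'$} \\
&= \int_{N \backslash G} \left( \int_N \langle ng\Phi, \Phi' \rangle \, \overline{\psi(n)} \, dn \right) \overline{W_v(g)} \, dg \\
&= \int_{N \backslash G} \left( \int_X (g\Phi)(x) \, \overline{\Phi'(x)} \, dx \right) \overline{W_v(g)} \, dg && \text{by Lemma \ref{L:weil}(ii)} \\
&= \int_X \Lambda(\Phi, v)(x) \, \overline{\Phi'(x)} \, dx.
\end{align*}
The first three lines converge absolutely by Lemma \ref{L:weil}(i) and \eqref{E:conv1}. The last two do so by \eqref{E:conv2}, since $\Phi'|_X$ is integrable. The final assertion follows because the vectors $A(\Phi, v)$ span a dense subspace of $\pi$.
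\end{proof}

\subsection{\bf Proof of Theorem \ref{T:main}.}
Let $f = p(\Phi)$ and $\phi = \Phi|_X$. Multiply the identity of Proposition \ref{P:key} by $\ell_\sigma(v)$ and sum over $v$. By \eqref{E:alpha} and \eqref{E:beta}, the continuous functions $\beta_\pi(\alpha_\pi(\phi))$ and $\sum_v \ell_\sigma(v) \, \Lambda(\Phi, v)$ have the same integral against every element of $S(X)$. Hence they are equal. Evaluating at $x_1$ gives
\[ \B_\pi(\phi) = \sum_v \ell_\sigma(v) \, \Lambda(\Phi, v)(x_1) = \sum_v \ell_\sigma(v) \, \langle f, W_v \rangle = \B_\sigma(f). \]
This proves the theorem. \qed

\subsection{\bf Two consequences.}
Proposition \ref{P:key} says that $\beta_\pi(A(\Phi, v)) = \Lambda(\Phi, v)$. At the point $x_1$, this is \cite[Corollary 9.3]{GW}:

\begin{cor}
For $\Phi \in S(V)$ and $v \in \sigma$, one has $\ell_\pi(A(\Phi, v)) = \langle p(\Phi), W_v \rangle$.
\end{cor}

So far $\ell_\sigma$ has been arbitrary. We now take the normalization of \cite{GW}, given by the regularized integral
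\[ \ell_\sigma(v) \, \overline{\ell_\sigma(v')} = \int_N^* \langle nv, v' \rangle \, \overline{\psi(n)} \, dn. \]
The Whittaker--Plancherel theorem (see \cite[\S 6.3]{SV}, \cite{LM} and \cite[\S 2.14]{BP}) states that
\begin{equation} \label{E:WP}
f(1) = \int \B_\sigma(f) \, d\mu_G(\sigma)
\end{equation}
for $f$ in the Harish-Chandra--Schwartz space $\mathcal{C}(N, \psi \backslash G)$, genuine if $m$ is odd. Here $\B_\sigma$ is again given by \eqref{E:Bsigma}, $\mu_G$ is the Plancherel measure, and $\sigma$ runs over the $\psi$-generic tempered representations, genuine if $m$ is odd. We use this result only in the next corollary.

\begin{cor} \label{C:planch}
Write $\pi(\sigma)$ for the theta lift of $\sigma$. For $\phi, \phi' \in S(X)$, one has
\[ \int_X \phi(x) \, \overline{\phi'(x)} \, dx = \int \langle \alpha_{\pi(\sigma)}(\phi), \alpha_{\pi(\sigma)}(\phi') \rangle \, d\mu_G(\sigma). \]
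\end{cor}

\begin{proof}
Let $\phi = \Phi|_X$ and put $f(g) = \int_X (g\Phi)(x) \, \overline{\phi'(x)} \, dx$. By \eqref{E:weil}, $f(t(a)k) \ll |a|^{m/2}$, with $m/2 > 1$. Moreover $f(t(a)k)$ decreases rapidly as $|a| \to \infty$, since $X$ is bounded away from $0$. The right derivatives of $f$ are functions of the same kind, so $f \in \mathcal{C}(N, \psi \backslash G)$. The proof of Proposition \ref{P:key} shows that $\langle f, W_v \rangle = \langle A(\Phi, v), \alpha_\pi(\phi') \rangle$. Hence $\B_\sigma(f) = \langle \alpha_\pi(\phi), \alpha_\pi(\phi') \rangle$, and we apply \eqref{E:WP}.
\end{proof}

By Howe duality \cite{H, GT}, the nonzero $\pi(\sigma)$ are irreducible and pairwise inequivalent. The corollary is thus the spectral decomposition of $L^2(X)$ in Bernstein's form \cite{B}, with projections $\alpha_\pi$ and functionals $\ell_\pi$. This recovers \cite[Propositions 6.4 and 6.5]{GW}.

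\section{\bf The Archimedean Case} \label{S:arch}

Let $F = \R$ or $\C$. Two routine points were postponed: the estimate for Whittaker functions, and the passage from $K$-finite vectors to all of $S(V)$.

\subsection{\bf Proof of Lemma \ref{L:whit}.} \label{SS:archwhit}
The estimate is well known (compare \cite[\S 15.2]{Wa}). We prove it by replacing $e_J$ with a parametrix. Fix a compact neighborhood $U$ of $1$ in $G$. For $\varphi \in C_c^\infty(G)$, we have $\ell_\sigma \circ \sigma(\varphi) = \langle -, u_\varphi \rangle$, where $u_\varphi \in \sigma$ depends continuously on $\varphi$. By \eqref{E:temp}, there are an integer $r$ and a continuous seminorm $\nu$ on $\sigma$ such that
\begin{equation} \label{E:smooth}
|\ell_\sigma(\sigma(\varphi) \, gv)| \leq \|\varphi\|_{C^r} \, \nu(v) \, \|g\|^{-3/4}
\end{equation}
when $\varphi$ is supported in $U$. By approximation, this holds for all $\varphi \in C_c^r(G)$ supported in the interior of $U$.

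Let $D$ be a high power of an elliptic element in the enveloping algebra of the real Lie group $\overline{B}$. Cutting off a local fundamental solution of $D$ gives $\varphi_1, \varphi_2 \in C_c^r(\overline{B})$, with small support, such that $\sigma(\varphi_1) D + \sigma(\varphi_2)$ is the identity on $\sigma$. Choose $\varphi_0 \in C_c^\infty(N)$ with small support and $\int_N \varphi_0 \psi = 1$, so that $\ell_\sigma \circ \sigma(\varphi_0) = \ell_\sigma$. As $N\overline{B}$ is open in $G$, the convolutions $\varphi_0 * \varphi_i$ lie in $C_c^r(G)$. For $t = t(a)$, we have
\[ \ell_\sigma(tv) = \ell_\sigma\big( \sigma(\varphi_0 * \varphi_1) \, t \, (\Ad(t^{-1})D) \, v \big) + \ell_\sigma\big( \sigma(\varphi_0 * \varphi_2) \, tv \big). \]
Apply \eqref{E:smooth} to both terms. For $|a| \leq 1$, the elements $\Ad(t^{-1})D$ stay in a bounded subset of a finite-dimensional space, so $\ell_\sigma(tv) \ll |a|^{3/4}$.

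For $|a| \geq 1$, the same formula bounds $\ell_\sigma(tv)$ by a fixed power of $|a|$. If $\Delta_N$ is the Laplacian of $N$, then $\ell_\sigma(t \Delta_N v) = c \, |a|^{4/[F:\R]} \, \ell_\sigma(tv)$ for a constant $c \neq 0$. Replacing $v$ by $\Delta_N^j v$, with $j$ large, gives the required decay. All implied constants are continuous seminorms of $v$, so the bounds are uniform on the compact set $Kv$. \qed

\subsection{\bf Convergence of the sums.} \label{SS:archsum}
Let $\Delta = 1 - \sum_i Y_i^2$, where $\{ Y_i \}$ is an orthonormal basis of $\mathrm{Lie}(K)$ for an invariant inner product. For $v \in \ONB(\sigma)$, write $\Delta v = \lambda_v v$, so that $\lambda_v \geq 1$. The Casimir element of $G$ acts on $\sigma$ by a scalar, so the seminorms $\|\Delta^j v\|$ define the topology of $\sigma$. Hence every continuous seminorm is bounded on $\ONB(\sigma)$ by a constant times a power of $\lambda_v$. Also $\sum_v \lambda_v^{-j} < \infty$ for large $j$, because each $K$-type occurs at most once in $\sigma$.

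Let $L$ be either $A$, with values in $\pi$, or $\Lambda$, with values in the Banach space of bounded continuous functions on $X$. By the estimates of \S \ref{S:theta}, $\|L(\Phi, v)\|$ is bounded by a product of continuous seminorms of $\Phi$ and $v$. By $K$-invariance,
\[ L(\Phi, v) = \lambda_v^{-j} \, L(\Delta^j \Phi, v) \quad \text{for all $j \geq 0$.} \]
It follows that $\sum_v \ell_\sigma(v) \, L(\Phi, v)$ converges absolutely in norm and depends continuously on $\Phi \in S(V)$. The same holds for the series defining $\theta_\sigma(\Phi)$, in the completed tensor product.

This justifies the definitions of \S \ref{S:RC} and the summations over $v$ in \S \ref{S:main}. It also shows that both sides of Proposition \ref{P:key} are continuous in $\Phi'$. Since $K$-finite vectors are dense in $S(V)$, that proposition holds for all $\Phi'$. Theorem \ref{T:main} is now proved for every $F$.

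\end{document}
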